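\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\CC}{C_{M,K}}
\newcommand{\CF}{C^{\mathrm{fb}}_{M,K}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[2]{\overset{\text{(#1)}}{#2}}

\title{A Short Proof of the Capacity Order of the Grabbag Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the grabbag channel, a sender adds a ball of one of $K$ colors to $M$ stored balls, and a receiver takes out one of the $M+1$ balls at random. Chen and Sakai proved that the capacities with and without feedback have the order $(K/M)^{2/3}$. We give a short, self-contained proof of a stronger statement: whenever $2\leq K\leq M+1$, both capacities lie between $1/50$ and $9/2$ times $(K/(M+1))^{2/3}$. No largeness assumption on $M$ is needed. The converse keeps their idea of a noisy observation of the bag, but adds rotationally symmetric complex noise to the square roots of the color counts. The main estimate then follows at once from the subharmonicity of the logarithm, and the resulting finite-length bound implies theirs. The lower bound uses a single input process, made of runs of independent random colors, and a single second-moment calculation. For $K\geq M+1$, the same arguments show that both capacities equal $\log(K/(M+1))$ up to an additive constant.
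\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that a sender can reach a receiver only through a stirred container. In each step the sender drops in a colored ball, and the receiver takes out a random ball and notes its color. With $K$ available colors and $M$ balls left in the container between steps, this is the \emph{grabbag channel}. A large container dilutes every input, and the question is how quickly the capacity falls as $M$ grows.

The case $M=1$, $K=2$ is Blackwell's trapdoor channel~\cite{blackwell}, whose feedback capacity was found by Permuter, Cuff, Van Roy, and Weissman~\cite{trapdoorfb}. The model with many balls is due to Berger. For two colors, Zhang and Berger found the order $M^{-2/3}$ in work that remained unpublished; its history is told in~\cite{cs}. Chen and Sakai~\cite{cs}, who credit the central ideas of their paper to Zhang and Berger, proved that the order is $(K/M)^{2/3}$ for $2\leq K\leq M+1$ and large $M$, with and without feedback. Theirs is the only complete proof that we know. Table~\ref{tab:results} sets their bounds beside those proved here.

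\begin{table}[ht]
\centering
\caption{Bounds on both capacities, in nats per use, with $\kappa=K/(M+1)$.}
\label{tab:results}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
Bound & Chen and Sakai~\cite{cs} & This paper & Where\\
\midrule
Upper, $\kappa\leq1$ & $9.77\,\kappa^{2/3}$ & $4.5\,\kappa^{2/3}$ & Corollary~\ref{cor:order}\\
Lower, $\kappa\leq1$ & about $2.2\times10^{-8}\,\kappa^{2/3}$, for $M+1\geq2^{22}$ & $0.02\,\kappa^{2/3}$, for all $M$ & Corollary~\ref{cor:order}\\
$\kappa>1$ & order left open & $\log\kappa+O(1)$ & Proposition~\ref{prop:many}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Contributions}
Our main contribution is a simpler proof of the order (Corollary~\ref{cor:order}). It rests on four short lemmas, all proved below, and uses no result of~\cite{cs} and no coding theorem for channels with memory. Nothing is lost in strength. Our converse (Theorem~\ref{thm:converse}) implies the finite-length converse of~\cite{cs} for all parameters, including its remainder term, and our lower bounds imply all the capacity lower bounds proved there. The range $K>M+1$ comes with a few additional lines (Proposition~\ref{prop:many}).

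\subsection{Proof Techniques}
The outline of the converse is taken from~\cite{cs}. One introduces a noisy observation of the bag and splits the information in an output into two parts. The part explained by the observation telescopes, at a cost proportional to the distance that the state travels, and this distance is controlled by balancing insertions against draws. The other part is the loss in predicting the output from the observation.

In~\cite{cs}, the observation consists of cube roots of the counts in real noise, and the prediction loss is the delicate step. It is handled by passing to Poisson divergences and analyzing a truncated estimator in three regimes. We instead observe square roots in \emph{complex} noise and predict by squared moduli. On the half-line the logarithm is concave, so noise lowers its mean, and the deficit must be estimated. In the plane the logarithm is subharmonic, so rotationally symmetric noise cannot lower its mean, and there is no deficit. The whole prediction loss is then one second moment (Lemma~\ref{lem:predict}).

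The lower bound of~\cite{cs} builds blocks that can be decoded reliably from an unknown state. It needs a weighted difference of histograms with a martingale analysis, a Gilbert packing of compositions, an outer code, and a reduction to fewer colors. We use none of these. The input is a sequence of runs of about $(M/K)^{2/3}$ equal balls, with independent uniform colors. A run need not be decodable: it is enough that it carries a constant amount of information, which follows from the mean and variance of one count (Lemma~\ref{lem:run}). The unknown state needs no cancellation either. A candidate codeword and the outputs determine every state from the initial one, and the decoder simply tries all initial states (Lemma~\ref{lem:coding}).

The remaining tools are known. Lemma~\ref{lem:shift} is a planar version of the shift bound of~\cite{cs}, and its argument is also that of Polyanskiy and Wu~\cite[Proposition~1]{pw}. Our noise law is the planar Laplace law used in location privacy~\cite{geo}. Signaling by repeating a color appears in~\cite{cs}. We pass from moments to information by the inequality behind Kemperman's proof of Pinsker's inequality~\cite{kemperman}; sharp bounds of this kind are in~\cite{ns}. The coding step adapts Shannon's random-coding argument with a threshold~\cite{shannon}.

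\subsection{Organization}
Section~\ref{sec:main} gives the definitions and the statements. The upper bound is proved in Section~\ref{sec:converse} and the lower bounds in Section~\ref{sec:lower}. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} contain comments and open questions. The Appendix, on which the proofs do not depend, checks that our bounds imply those of~\cite{cs} with their exact constants.

\section{Model, Definitions and Main Results}\label{sec:main}
\subsection{Notation}
We use natural logarithms. We write $[K]\coloneqq\{1,\ldots,K\}$ and $y^t\coloneqq(y_1,\ldots,y_t)$, and $\ee_i$ is the $i$th unit vector. For $v\in\mathbb C^K$, put $\|v\|_1\coloneqq\sum_i|v_i|$ and $\|v\|_2^2\coloneqq\sum_i|v_i|^2$. Entropy, differential entropy on $\mathbb C^K=\mathbb R^{2K}$, and mutual information are denoted by $H$, $h$, and $I(\cdot\wedge\cdot)$; their basic properties are in~\cite{covertho}. Throughout, $K\geq2$ and $M\geq1$ are integers, and
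\begin{equation}
 N\coloneqq M+1,\qquad\kappa\coloneqq\frac KN,\qquad\rho\coloneqq1-\frac1N.
\end{equation}

\subsection{The channel}
Let $\mathcal S$ be the set of $z\in\mathbb Z_{\geq0}^K$ with $\sum_iz_i=M$. The state $S_{t-1}\in\mathcal S$ lists the number of balls of each color before use $t$. The input $X_t\in[K]$ is inserted, which gives the counts $U_t$, and then the output $Y_t\in[K]$ is drawn and removed:
\begin{equation}\label{eq:channel}
 U_t=S_{t-1}+\ee_{X_t},\qquad\PP\{Y_t=i\mid U_t\}=\frac{U_{t,i}}N,\qquad S_t=U_t-\ee_{Y_t}.
\end{equation}
Given $U_t$, the output $Y_t$ is independent of the message and of the past.

\begin{definition}[Codes and capacities]
A \emph{feedback code} of length $n$ for a message $Q\in[J]$ chooses each $X_t$ as a function of $(Q,Y^{t-1})$ and estimates $Q$ by a function of $Y^n$. In a \emph{nonfeedback code}, $X_t$ is a function of $Q$ alone. Let $P_e(s)$ be the error probability when $Q$ is uniform and $S_0=s$. A rate $R$ is \emph{achievable} if there are codes of lengths $n=1,2,\ldots$, with $J_n$ messages, such that $\liminf n^{-1}\log J_n\geq R$ and $\max_{s\in\mathcal S}P_e(s)\to0$. The suprema of the achievable rates without and with feedback are $\CC$ and $\CF$.
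\end{definition}

These are the definitions of~\cite{cs}. In particular, neither terminal knows the initial state, and $\CC\leq\CF$.

\subsection{Main results}
\begin{theorem}[Converse]\label{thm:converse}
For every feedback code of length $n$, every law of $Q$, every $s\in\mathcal S$ and every $\beta>0$,
\begin{equation}\label{eq:converse}
 I(Q\wedge Y^n\mid S_0=s)\leq n\log\Bigl(1+\kappa+\frac{6\kappa}{\beta^2}\Bigr)+\beta\min\bigl\{n,\;n\sqrt\kappa+\sqrt{KN}-\sqrt N\bigr\}.
\end{equation}
In particular,
\begin{equation}\label{eq:converse-simple}
 I(Q\wedge Y^n\mid S_0=s)\leq n\Bigl(\frac72\kappa^{2/3}+\kappa\Bigr)+2K^{2/3}N^{1/3},
\end{equation}
and $\CF\leq\frac72\kappa^{2/3}+\kappa$. The capacity bound remains true if both terminals know the initial state.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
For every integer $L\geq1$,
\begin{equation}\label{eq:lower}
 \CC\geq\frac1{4L+19\bigl(1+\frac1{\kappa L}\bigr)^2}.
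\end{equation}
\end{theorem}

The two theorems give the main result.

\begin{corollary}[The order]\label{cor:order}
For all $M\geq1$ and $2\leq K\leq M+1$,
\begin{equation}\label{eq:order}
 \frac1{50}\Bigl(\frac K{M+1}\Bigr)^{2/3}\leq\CC\leq\CF\leq\frac92\Bigl(\frac K{M+1}\Bigr)^{2/3}.
\end{equation}
\end{corollary}

The next statement covers the remaining range. It is not needed for Corollary~\ref{cor:order}.

\begin{proposition}[More colors than balls]\label{prop:many}
If $K\geq M+1$, then $\max\{1/50,\,\log\kappa-1\}\leq\CC\leq\CF\leq\log\kappa+3.1$.
\end{proposition}

\section{Proof of the Converse}\label{sec:converse}
\subsection{Two ingredients for the converse}
Fix $\beta>0$. Let $Z\in\mathbb C^K$ have independent coordinates, each with the density $\frac{\beta^2}{2\pi}\mathrm e^{-\beta|w|}$, $w\in\mathbb C$. Each $Z_i$ is rotationally symmetric, and $\E|Z_i|^2=\beta^2\int_0^\infty r^3\mathrm e^{-\beta r}\,\mathrm dr=6/\beta^2$. For a count vector $u$ and a nonzero $v\in\mathbb C^K$, define
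\begin{equation}
 g(u)\coloneqq\bigl(\sqrt{u_1+1},\ldots,\sqrt{u_K+1}\bigr),\qquad
 \hat p(i\mid v)\coloneqq\frac{|v_i|^2}{\|v\|_2^2},\qquad
 \varepsilon\coloneqq\log\Bigl(1+\kappa+\frac{6\kappa}{\beta^2}\Bigr).
\end{equation}
Thus, $\hat p(\cdot\mid v)$ is a probability law on $[K]$. The first lemma says that it predicts a draw almost as well as the true law does.

\begin{lemma}[Prediction]\label{lem:predict}
Let $u\in\mathbb Z_{\geq0}^K$ have sum $N$, and put $V\coloneqq g(u)+Z$. If $u_i>0$, then
\begin{equation}
 \E\bigl[-\log\hat p(i\mid V)\bigr]\leq\log\frac N{u_i}+\varepsilon.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Jensen's formula for circular means~\cite[Ch.~15]{rudin} states that
\[
 \frac1{2\pi}\int_0^{2\pi}\log\bigl|a+r\mathrm e^{\mathrm i\phi}\bigr|\,\mathrm d\phi=\log\max\{a,r\}\geq\log a,\qquad a>0,\ r\geq0.
\]
Conditioning on $|Z_i|$ therefore gives $\E\log|V_i|^2\geq\log(u_i+1)\geq\log u_i$. Since $Z$ has mean zero and the logarithm is concave,
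\[
 \E\log\|V\|_2^2\leq\log\E\|V\|_2^2=\log\bigl(N+K+6K/\beta^2\bigr)=\log N+\varepsilon.
\]
Subtracting the first bound from the second proves the lemma.
\end{IEEEproof}

\begin{lemma}[Shift]\label{lem:shift}
Let $A,A'\in\mathbb C^K$ be random vectors with finitely many values, and let $Z$ be independent of $(A,A')$. Then $h(A+Z)$ and $h(A'+Z)$ are finite, and
\begin{equation}
 h(A'+Z)\leq h(A+Z)+\beta\,\E\|A'-A\|_1.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The density $p$ of $A+Z$ is a mixture of translates of a multiple of $\mathrm e^{-\beta\|v\|_1}$. By the triangle inequality, $p(v)\leq\mathrm e^{\beta\|v-w\|_1}p(w)$ for all $v,w$. Hence, $\log p$ is $\beta$-Lipschitz for $\|\cdot\|_1$. In particular, $h(A+Z)$ is finite, and so, likewise, is $h(A'+Z)$. Gibbs' inequality and the Lipschitz property give
\[
 h(A'+Z)\leq\E\bigl[-\log p(A'+Z)\bigr]\leq\E\bigl[-\log p(A+Z)\bigr]+\beta\,\E\|A'-A\|_1,
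\]
as claimed.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:converse}}
\begin{IEEEproof}
Fix $S_0=s$, and take $Z$ independent of $(Q,Y^n)$. Put $U_0\coloneqq s$ and $V_t\coloneqq g(U_t)+Z$ for $0\leq t\leq n$.

\emph{The information in one output.} For $t\geq1$,
\begin{equation}\label{eq:predict}
 H(Y_t\mid V_t,Y^{t-1})\step a\leq\E\bigl[-\log\hat p(Y_t\mid V_t)\bigr]\step b\leq\E\log\frac N{U_{t,Y_t}}+\varepsilon\step c=H(Y_t\mid Q,Y^{t-1})+\varepsilon,
\end{equation}
where (a) is Gibbs' inequality; (b) is Lemma~\ref{lem:predict}, applied given $(U_t,Y_t)$; and (c) follows from~\eqref{eq:channel}, because $U_t$ is a function of $(Q,Y^{t-1})$. Consequently,
\begin{align*}
 I(Q\wedge Y_t\mid Y^{t-1})&\step a\leq I(V_t\wedge Y_t\mid Y^{t-1})+\varepsilon\\
 &=h(V_t\mid Y^{t-1})-h(V_t\mid Y^t)+\varepsilon\\
 &\step b\leq h(V_{t-1}\mid Y^{t-1})-h(V_t\mid Y^t)+\beta\,\E\|g(U_t)-g(U_{t-1})\|_1+\varepsilon,
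\end{align*}
where (a) restates~\eqref{eq:predict}, and (b) is Lemma~\ref{lem:shift}, applied given $Y^{t-1}$. On summing over $t$, the entropies telescope. Since $h(V_0)=h(Z)=h(V_n\mid U_n,Y^n)\leq h(V_n\mid Y^n)$, we obtain
\begin{equation}\label{eq:length}
 I(Q\wedge Y^n)\leq n\varepsilon+\beta\,\E[\Lambda],\qquad\Lambda\coloneqq\sum_{t=1}^n\|g(U_t)-g(U_{t-1})\|_1.
\end{equation}

\emph{The length of the path.} Follow $g$ along $S_0,U_1,S_1,\ldots,U_n,S_n$. Each insertion raises one coordinate, and each draw lowers one. Let $\Lambda^+$ be the total rise and $\Lambda^-$ the total fall. Then
\begin{equation}\label{eq:updown}
 \Lambda\leq\Lambda^++\Lambda^-=2\Lambda^-+\|g(S_n)\|_1-\|g(s)\|_1.
\end{equation}
Each of the $2n$ moves is at most $\sqrt2-1<1/2$, so $\Lambda\leq n$. This proves~\eqref{eq:converse} for $K>N$, where the minimum equals $n$.

Let $K\leq N$. By the Cauchy--Schwarz inequality, the expected fall in a draw from the counts $u$ is
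\[
 \sum_i\frac{u_i}N\bigl(\sqrt{u_i+1}-\sqrt{u_i}\bigr)\leq\frac1{2N}\sum_i\sqrt{u_i}\leq\frac{\sqrt\kappa}2,
\]
so $2\,\E[\Lambda^-]\leq n\sqrt\kappa$. Moreover, $\|g(z)\|_1$ is concave and symmetric in $z$. On $\mathcal S$, it lies between its values at a vertex and at the center of the simplex:
\[
 \sqrt N+K-1\leq\|g(z)\|_1\leq\sqrt{KN+K(K-1)}\leq\sqrt{KN}+K-1,
\]
where the last step follows by squaring, since $K\leq\sqrt{KN}$. Thus, \eqref{eq:updown} gives $\E[\Lambda]\leq n\sqrt\kappa+\sqrt{KN}-\sqrt N$, and~\eqref{eq:converse} follows from~\eqref{eq:length}.

The choice $\beta=2\kappa^{1/6}$ and $\log(1+x)\leq x$ give~\eqref{eq:converse-simple}. For uniform $Q$, Fano's inequality gives $(1-P_e(s))\log J\leq I(Q\wedge Y^n)+\log2$. Dividing by $n$ and letting $n\to\infty$ yields the capacity bound. Only one initial state was used, so the codes may depend on it.
\end{IEEEproof}

\section{Proof of the Lower Bounds}\label{sec:lower}
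Fix $L\geq1$, and let $B_1,B_2,\ldots$ be independent and uniform on $[K]$. The input consists of \emph{runs}: run $j$ inserts the color $B_j$ at the uses $(j-1)L+1,\ldots,jL$. For $m\geq1$ and $z\in\mathcal S$, put
\begin{equation}
 \iota_m(z)\coloneqq I\bigl(B_1\wedge Y^{mL}\bigm|S_0=z\bigr).
\end{equation}

\subsection{The information in one run}
We first recall an elementary bound. Let $P$ and $P'$ be laws on a finite set, with $P'$ positive, and let $f$ be a real function on that set. Then
\begin{equation}\label{eq:moments}
 \sum P\log\frac P{P'}\step a\geq\frac32\sum\frac{(P-P')^2}{P+2P'}\step b\geq\frac32\cdot\frac{(\E_Pf-\E_{P'}f)^2}{\E_Pf^2+2\,\E_{P'}f^2},
\end{equation}
where (b) is the Cauchy--Schwarz inequality. For (a), put $\psi(x)\coloneqq x\log x-x+1\geq0$. The function $2(x+2)\psi(x)-3(x-1)^2$ and its derivative vanish at $x=1$, and its second derivative is $4\psi(x)/x\geq0$. It is therefore nonnegative, and (a) follows on taking $x=P/P'$ and summing against $P'$.

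\begin{lemma}[One run]\label{lem:run}
For every $z\in\mathcal S$,
\begin{equation}
 \frac L{\iota_K(z)}\leq4L+19\Bigl(1+\frac1{\kappa L}\Bigr)^2.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Fix $S_0=z$, put $\tau\coloneqq KL$, and let $T_c$ be the number of outputs of color $c$ in the first $\tau$ uses. Regard the balls as distinct objects. Which balls are drawn is independent of their colors. A given ball survives a draw with probability $\rho$, and two given balls both survive it with probability $1-2/N\leq\rho^2$. Hence, the events that the individual balls are drawn by use $\tau$ have nonpositive pairwise covariances. Given $B^K$, the count $T_c$ is a sum of indicators of such events, so
\begin{equation}\label{eq:variance}
 \Var(T_c\mid B^K)\leq\E[T_c\mid B^K].
\end{equation}
Let $\mu_j$ be the expected number of balls of run $j$ that are drawn by use $\tau$, so that $L\geq\mu_1\geq\cdots\geq\mu_K\geq0$. With $\xi_{j,c}\coloneqq\ind_{\{B_j=c\}}-1/K$, we have $\E[T_c\mid B^K]=\E[T_c]+\sum_j\mu_j\xi_{j,c}$. By~\eqref{eq:variance}, the statistic $f(c,Y^\tau)\coloneqq T_c-\E[T_c]$ satisfies
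\begin{equation}\label{eq:conditional}
 \E[f\mid B^K]=\sum_{j=1}^K\mu_j\xi_{j,c},\qquad
 \E[f^2\mid B^K]\leq\E[T_c]+\sum_{j=1}^K\mu_j\xi_{j,c}+\Bigl(\sum_{j=1}^K\mu_j\xi_{j,c}\Bigr)^2.
\end{equation}
Note that the average of $\E[T_c]$ over $c$ is $\tau/K=L$. Put $d\coloneqq(1-1/K)\mu_1$.

Let $P$ be the law of $(B_1,Y^\tau)$, and let $P'$ be the product of its marginals, both restricted to the possible outputs. Under $P'$, the color $c$ is uniform and independent of everything else. The $\xi_{j,c}$ are then independent and centered, with variance $(K-1)/K^2$, so~\eqref{eq:conditional} gives
\[
 \E_{P'}f=0,\qquad\E_{P'}f^2\leq L+\frac{K-1}K\,\mu_1^2\leq L+2d^2.
\]
Under $P$, we have $c=B_1$. Now $\mu_1\xi_{1,c}=d$, and the other $K-1$ variables $\xi_{j,c}$ have the same joint law as before. Hence,
\[
 \E_Pf=d,\qquad\E_Pf^2\leq L+d+d^2+\frac{(K-1)^2}{K^2}\,\mu_1^2\leq2L+2d^2.
\]
Substituting into~\eqref{eq:moments}, we obtain $\iota_K(z)\geq3d^2/(8L+12d^2)$, that is,
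\begin{equation}\label{eq:run-d}
 \frac L{\iota_K(z)}\leq4L+\frac83\Bigl(\frac Ld\Bigr)^2.
\end{equation}
Finally,
\[
 \mu_1=\sum_{r=\tau-L+1}^{\tau}(1-\rho^r)\step a\geq(1-\rho^\tau)\sum_{r=\tau-L+1}^{\tau}\frac r\tau\step b\geq\frac{\kappa L}{1+\kappa L}\cdot\frac{3L}4,
\]
where (a) follows from the concavity of $r\mapsto1-\rho^r$, and (b) follows from $\rho^{-\tau}\geq1+\tau/N=1+\kappa L$ and $L\leq\tau/2$. Since $d\geq\mu_1/2$, this gives $L/d\leq\frac83(1+1/(\kappa L))$. The lemma follows from~\eqref{eq:run-d} and $(8/3)^3<19$.
\end{IEEEproof}

\subsection{From one run to a code}
\begin{lemma}[Coding]\label{lem:coding}
For all $L,m\geq1$, we have $\CC\geq\min_{z\in\mathcal S}\iota_m(z)/L$.
\end{lemma}

\begin{IEEEproof}
We may assume that the minimum is positive. Fix $0<R<R'<\min_z\iota_m(z)$. For $z\in\mathbb Z^K$, $c\in[K]$ and $w\in[K]^{mL}$, put
\[
 q(z,c,w)\coloneqq K\,\PP\{B_1=c\mid Y^{mL}=w,\,S_0=z\},
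\]
with the value $0$ if $z\notin\mathcal S$ or if $w$ is impossible from $z$. The average of $q(z,c,w)$ over $c$ is at most one.

Choose $J=\lceil\mathrm e^{kR}\rceil$ independent codewords, each uniform on $[K]^{k+m}$, and send each letter as a run. Let $W_j$ be the $mL$ outputs that begin with run $j$. The decoder gives a codeword $b$ and a guess $s'\in\mathcal S$ of the initial state the score
\[
 \prod_{j=1}^kq(z_j,b_j,W_j),\qquad z_j\coloneqq s'+L\sum_{i<j}\ee_{b_i}-\sum_{t\leq(j-1)L}\ee_{Y_t},
\]
and selects the message of a pair with the highest score. Fix the true initial state $s$ and the message. All probabilities below include the choice of the codewords.

The codeword $b$ of another message is independent of the outputs, and $z_j$ involves only $b_1,\ldots,b_{j-1}$. Averaging over $b_k,b_{k-1},\ldots,b_1$ in turn shows that its expected score is at most one, for each $s'$. By Markov's inequality, the probability that some such pair scores at least $\mathrm e^{kR'}$ is at most $J|\mathcal S|\mathrm e^{-kR'}$, which tends to zero as $k\to\infty$.

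For the transmitted codeword and $s'=s$, the vector $z_j$ is the true state before run $j$. The variables $\Delta_j\coloneqq\log q(z_j,b_j,W_j)-\iota_m(z_j)$ almost surely lie in a finite set of reals that does not depend on $j$ or $k$. Each $\Delta_j$ has mean zero given the inputs and outputs before run $j$, and is determined by those before run $j+m$. Thus, $\E[\Delta_j\Delta_{j'}]=0$ for $j'\geq j+m$, and $\sum_{j\leq k}\Delta_j$ has variance $O(k)$. By Chebyshev's inequality, the score exceeds $\mathrm e^{kR'}$ with probability tending to one.

The expectation of $\sum_{s\in\mathcal S}P_e(s)$ over the codewords therefore tends to zero, and for each $k$ some choice of codewords does at least as well as this expectation. The rates tend to $R/L$, and padding with fewer than $L$ uses gives codes of all large lengths. Letting $R$ increase to $\min_z\iota_m(z)$ completes the proof.
\end{IEEEproof}

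\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:coding} with $m=K$, and then Lemma~\ref{lem:run}.
\end{IEEEproof}

\subsection{The order}
\begin{IEEEproof}[Proof of Corollary~\ref{cor:order}]
Since $\kappa\leq1$, we have $\kappa\leq\kappa^{2/3}$, and Theorem~\ref{thm:converse} gives the upper bound. Take $L=\lceil3\kappa^{-2/3}\rceil$ in Theorem~\ref{thm:lower}. Then $L\leq4\kappa^{-2/3}$ and $1+1/(\kappa L)\leq\frac43\kappa^{-1/3}$, so the denominator in~\eqref{eq:lower} is at most $(16+19\cdot\frac{16}9)\kappa^{-2/3}<50\kappa^{-2/3}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:many}]
Here $\kappa\geq1$. Fano's inequality and~\eqref{eq:converse} with $\beta=1$ give $\CF\leq\log(8\kappa)+1<\log\kappa+3.1$. Theorem~\ref{thm:lower} with $L=3$ gives $\CC\geq1/50$.

Now take $L=1$, and let $G$ be the use at which the first inserted ball is drawn. It is geometric with mean $N$, so $H(G)\leq1+\log N$. Since $B_1=Y_G$, for every initial state,
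\[
 H(B_1\mid Y^m)\leq H(G)+H(B_1\mid Y^m,G)\leq1+\log N+\rho^m\log K.
\]
Lemma~\ref{lem:coding} with $m\to\infty$ gives $\CC\geq\log\kappa-1$.
\end{IEEEproof}

\section{Discussion}\label{sec:discussion}
\subsection{The exponent}
In both halves of the proof, the exponent $2/3$ comes from balancing two terms. In~\eqref{eq:converse}, weak noise makes the motion of the bag expensive, at $\beta\sqrt\kappa$ per use, and strong noise makes prediction expensive, at $6\kappa/\beta^2$ per use. In~\eqref{eq:lower}, long runs take time $L$, and short runs are hard to detect, which costs $(\kappa L)^{-2}$.

\subsection{Related results}
Proposition~\ref{prop:many} settles, up to an additive constant, the question in~\cite{cs} about the range $K>M+1$. It resembles the bounds of Rose and Mian for a timing channel with identical tokens and exponential transit times. With a mean load of $a$ tokens, the capacity per token of that channel lies between $\log(1/a)$~\cite[Theorem~13]{rm1} and $\log(1/a+4)$~\cite[Theorem~11]{rm2}. Here, the mean number $1/\kappa$ of balls per color plays the part of $a$.

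The paper~\cite{cs} also proves that the capacities are monotone in $K$, that the channel is indecomposable, and that a remainder of order $M^{1/3}$ cannot be avoided for $K=2$. We neither use nor reprove these facts. By the last of them, the remainder in~\eqref{eq:converse-simple} has the right order for two colors.

\section{Conclusion}\label{sec:conclusion}
The order of the capacities of the grabbag channel follows from a mean-value inequality in the plane and from the variance of one count. The constants in~\eqref{eq:order} still differ by a factor of $225$. As in~\cite{cs}, we do not know whether $M^{2/3}\CC$ and $M^{2/3}\CF$ converge for fixed $K$, or whether feedback changes the leading constant.

\appendix[Recovering the Bounds of Chen and Sakai]
\subsection{The finite-length converse}
In our notation, \cite[Theorem~1]{cs} states that
\begin{equation}\label{eq:cs}
 I(Q\wedge Y^n\mid S_0=s)\leq n\Bigl(4\min\{\kappa,1\}^{2/3}+\frac{95}{24}\kappa^{2/3}(1+2\kappa)^{1/3}\Bigr)+6\varrho,
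\end{equation}
where $\varrho\coloneqq K^{2/3}(M+K)^{1/3}-N^{1/3}-(K-1)$. The number $\varrho$ is nonnegative by the concavity of the cube root. The coefficient of $n$ is at least $\frac{15}2\kappa^{2/3}$ for $\kappa\leq1$, and at least $\frac92\kappa$ for $\kappa\geq1$. We derive~\eqref{eq:cs} from~\eqref{eq:converse}.

If $\kappa\geq1/8$, take $\beta=2\kappa^{1/3}$ and the first entry of the minimum. The resulting bound is $n(\kappa+\frac72\kappa^{1/3})$. It is at most $\frac92n\kappa$ for $\kappa\geq1$. It is at most $\frac{15}2n\kappa^{2/3}$ for $1/8\leq\kappa\leq1$, because $y+7/(2y)\leq15/2$ on $[1/2,1]$.

If $\kappa\leq1/8$, take $\beta=\kappa^{1/6}$ and the second entry. The resulting bound is
\[
 n\bigl(7\kappa^{2/3}+\kappa\bigr)+N^{1/3}\bigl(K^{2/3}-K^{1/6}\bigr)\leq\frac{15}2n\kappa^{2/3}+N^{1/3}\bigl(K^{2/3}-1\bigr).
\]
From $K^{1/3}\leq(K+2)/3$ and $K^{1/3}\leq N^{1/3}/2$, we get
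\[
 K-1\leq\frac32K^{1/3}\bigl(K^{2/3}-1\bigr)\leq\frac34N^{1/3}\bigl(K^{2/3}-1\bigr).
\]
Since $M+K\geq N$, it follows that $\varrho\geq\frac14N^{1/3}(K^{2/3}-1)$, which gives~\eqref{eq:cs}. The capacity bounds of~\cite[Theorem~1]{cs} follow from~\eqref{eq:cs} by Fano's inequality.

\subsection{The lower bounds}
The lower bounds of~\cite[Proposition~2 and Corollary~1]{cs} apply only when $K\leq N$ and are smaller than $10^{-3}\kappa^{2/3}$, so they follow from Corollary~\ref{cor:order}. The hypothesis of~\cite[Theorem~2]{cs} forces $N\geq2^{15}$, and its bounds are at most $(\log K)/(16N^{2/3})$. We check that $\CC$ is at least this large whenever $N\geq2^{15}$.

If $K\leq64$, then $\kappa^{1/3}\leq1/8$. For $L=\lceil3\kappa^{-2/3}\rceil$, the denominator in~\eqref{eq:lower} is at most
\[
 \Bigl(12+\frac1{16}+19\Bigl(\frac18+\frac13\Bigr)^2\Bigr)\kappa^{-2/3}<17\kappa^{-2/3}.
\]
This suffices, since $\log K\leq\frac3{2\mathrm e}K^{2/3}<\frac{16}{17}K^{2/3}$. If $64<K\leq N$, then $\log K\leq\frac{16}{50}K^{2/3}$, and Corollary~\ref{cor:order} suffices. If $K>N$, then Proposition~\ref{prop:many} gives
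\[
 \log K\leq\CC+1+\log N\leq(51+50\log N)\,\CC\leq16N^{2/3}\,\CC.
\]

\end{document}
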